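# The full Legendrian contact homology of positive braid closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kálmán described the abelianized degree-zero part of the Chekanov–Eliashberg homology of the Legendrian closure of a positive braid. We determine the whole noncommutative homology, for every positive braid, over every field, and for all scalar values of the basepoint variables. It is concentrated in degree zero, apart from exceptions classified by the ADE Dynkin diagrams, where we compute it in every degree. The method also applies to Legendrian knots without chords of negative degree, and it proves the Kaplan–Schedler formality conjecture for multiplicative preprojective algebras.

## 1. Introduction

### 1.1. The algebra

Let $\beta=\sigma_{i_1}\cdots\sigma_{i_w}$ be a positive braid word on $n$ strands, and let $I$ be the set of components of its Legendrian closure $L_\beta$. Let $c_s(i)\in I$ be the component in position $i$ after $s$ crossings, and put $c=c_0=c_w$. Fix a field $k$ and $t_1,\dots,t_n\in k^\times$.

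Let $A=A(\beta,t)$ be the graded path algebra with vertex idempotents $e_v$ ($v\in I$) and the following arrows:

- $b_s\in e_{c_{s-1}(i_s)}Ae_{c_s(i_s)}$, of degree $0$, for $1\le s\le w$;
- a loop $a_i$ at $c(i)$, of degree $1$, for $1\le i\le n$.

A scalar in a formula stands for that multiple of the appropriate idempotent. Let $B_i(b)$ be the identity matrix with the block $\begin{pmatrix}b&1\\1&0\end{pmatrix}$ in rows and columns $i,i+1$. Kálmán's *path matrix* is $B=B_{i_1}(b_1)\cdots B_{i_w}(b_w)$. Define
$$M_{ij}=B_{ij}+\sum_{l<\min(i,j)}t_l^{-1}M_{il}M_{lj},\qquad \partial b_s=0,\qquad \partial a_i=r_i:=t_i+M_{ii}.$$

Let $L$ be lower unitriangular with $L_{ij}=-t_j^{-1}M_{ij}$ for $i>j$. Let $U$ be upper triangular with $U_{ii}=-t_i$ and $U_{ij}=M_{ij}$ for $i<j$. The recursion says that
$$B-\operatorname{diag}(r_1,\dots,r_n)=LU. \tag{1}$$
Conversely, any $LU$-factorization of $B$ with pivots $U_{ii}=-t_i$ satisfies this recursion. So $R=H_0(A)$ is the universal algebra over which $B$ has such a factorization.

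Let $A^\circ$ be the free algebra on the same generators, without idempotents, with differential given by the same formulas. For knots, $A^\circ=A$. For $k=\mathbb Z_2$, $A^\circ$ is exactly the Chekanov–Eliashberg algebra studied by Kálmán [K, §2 and Lemma 4.3]. The signs agree with the integral model of [CS, Lemma 2.3], after reversing the word and cancelling the off-diagonal generators there.

Suppose the component $v$ has $n_v$ strands and $w_v$ self-crossings. Its genus is $g_v=(w_v-n_v+1)/2$. Let $\Gamma=\Gamma_\beta$ be the graph on $I$ with $g_v$ loops at $v$ and $\operatorname{lk}(u,v)$ edges between $u\ne v$. Put
$$\lambda_v=-\prod_{c(i)=v}t_i,\qquad \lambda^\alpha=\prod_v\lambda_v^{\alpha_v}\quad(\alpha\in\mathbb Z^I).$$

"Dynkin" means of type $A$, $D$ or $E$. The connected components of $\Gamma$ correspond to those of the closed braid diagram, and $A$ is the product of their algebras. It therefore suffices to treat connected $\Gamma$.

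### 1.2. Previous results

Kálmán [K, Theorems 4.4, 4.5 and 5.3] showed that the abelianization of $H_0$ is presented by equations on the leading principal minors of $B$. He deduced that augmentations correspond to $LU$-factorizations. The resulting commutative varieties have since been studied in depth; see [CGGS, GSW].

The strongest results I know on the full noncommutative homology are the following.

* **Casals and Simons** [CS] proved that higher homology vanishes, for all $\beta$, in a different version of the algebra. There the basepoints are additional invertible generators that do not commute with the chords, and the algebra is quasi-isomorphic to a Cohn localization of a free algebra. Making the basepoints scalars imposes relations, and their conclusion can then fail. For the unknot, Kálmán's algebra is $\mathbb Z_2[a]$ with $\partial=0$.
* **Lekili** [Lek, Theorem 1.1] proved vanishing with arbitrary scalar parameters for the three braids $\sigma_1^3$, $\sigma_1^4$ and $(\sigma_1\sigma_2)^3$, using elliptic fibrations. He also proved it for dg multiplicative preprojective algebras of extended Dynkin quivers.
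* **Kaplan and Schedler** [KS] proved it for dg multiplicative preprojective algebras of connected quivers containing a cycle. They conjectured it for all connected non-Dynkin quivers and described a reduction to the extended Dynkin case. These dg algebras model the Chekanov–Eliashberg algebras of plumbings of spheres [EL].

### 1.3. New results

Write $\Lambda^\lambda(\Gamma)$ for the multiplicative preprojective algebra (§4), and $V^*$ for the $k$-dual of a vector space $V$.

**Theorem A.** *Let $\beta$ be a positive braid with $\Gamma$ connected. Let $k$ and $t$ be arbitrary.*

1. *If $\Gamma$ is not Dynkin, then $H_j(A)=0$ for all $j>0$. Thus $A\to R$ is a quasi-isomorphism.*
2. *If $\Gamma$ is Dynkin, then $R\cong\Lambda^\lambda(\Gamma)$ is finite-dimensional and self-injective, and*
$$H_j(A)\cong\operatorname{Hom}_R(R^*,R)^{\otimes_R j}\qquad(j\ge0).$$
*These groups are all nonzero if $\lambda^\alpha=1$ for some positive root $\alpha$. Otherwise they are all zero.*

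**Corollary B.** *If no component of $\Gamma_\beta$ is Dynkin, the contact homology of $L_\beta$ in the sense of [K] is*
$$H_*(L_\beta)=\mathbb Z_2\langle b_1,\dots,b_w\rangle/(1+M_{11},\dots,1+M_{nn}),$$
*concentrated in degree zero. This includes every nontrivial positive braid knot. If some component is Dynkin, then $H_j(L_\beta)\neq0$ for every $j\geq 0$.*

*In the first case, $A$ and $A^\circ$ have no higher homology over any commutative ring containing the $t_i$ as units, and $H_0$ is flat over that ring. In particular, this holds over $\mathbb Z[t_1^{\pm1},\dots,t_n^{\pm1}]$.*

The next theorem goes beyond braids.

**Theorem C.** *Let $K\subset\mathbb R^3$ be a Legendrian knot with rotation number $0$, no Reeb chords of negative degree, and $tb(K)\ne-1$. Then its Chekanov–Eliashberg algebra over $\mathbb Z_2$ has homology only in degree zero.*

On the way we prove [KS, Conjecture 1.3] and the Calabi–Yau assertion of [KS, Conjecture 1.1]. The proof is uniform and includes the wild trees.

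**Theorem D.** *For every connected non-Dynkin quiver, every field and every parameter $\lambda$, the dg multiplicative preprojective algebra is quasi-isomorphic to $\Lambda^\lambda$, and $\Lambda^\lambda$ is $2$-Calabi–Yau.*

The main new tool is Proposition 2.2: in the presence of a two-dimensional duality, higher homology forces $H_0$ to have a nonzero finite-dimensional projective module. We then exclude such modules using the Euler form. For nontrivial knots, Theorem A needs only §§2–3.

## 2. A vanishing criterion

Modules are left modules unless stated otherwise, and $k$ acts centrally on bimodules. For a bimodule $N$ over an algebra $R$, put
$$N^R=\{x\in N: rx=xr\text{ for all }r\in R\}.$$

**Definition.** A *duality complex* for $R$ is a complex $P=(P_2\to P_1\to P_0)$ of finitely generated projective bimodules such that

1. $H_0(P)=R$ and $H_1(P)=0$;
2. $H_2(P\otimes_{R^e}N)\cong N^R$, naturally in the bimodule $N$.

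Put $Z=H_2(P)$. The exact sequence
$$0\to Z\to P_2\to P_1\to P_0\to R\to0 \tag{2}$$
splits as a sequence of right modules, because $R$ and the $P_i$ are projective right modules.

### 2.1. From dg algebras to bimodule complexes

Let $S=k^I$. In this subsection, $A$ is any dg $S$-algebra whose underlying algebra is the path algebra of a finite nonnegatively graded quiver, possibly with some degree-zero elements inverted. Let $W$ be the span of the arrows and let $R=H_0(A)$.

The universal derivation $\delta$ identifies $\Omega=\ker(A\otimes_SA\to A)$ with $A\otimes_SW\otimes_SA$. The cone $\mathcal K$ of $\Omega\to A\otimes_SA$ is the standard semifree bimodule resolution of $A$. Put $P(A)=R\otimes_A\mathcal K\otimes_AR$. Its terms are
$$P_0=R\otimes_SR,\qquad P_p=R\otimes_SW_{p-1}\otimes_SR\quad(p\ge1).$$
The map $P_2\to P_1$ sends $\delta a$ to $\delta(\partial a)$.

**Lemma 2.1.** *We have $H_0(P(A))=R$ and $H_1(P(A))=0$. If $P(A)$ is homotopy equivalent to a duality complex, then $H_j(A)\cong Z^{\otimes_Rj}$ for all $j\ge0$.*

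*Proof.* The sequence $0\to\Omega\to A\otimes_SA\to A\to0$ splits as a sequence of left dg modules. Hence $R\otimes_A\mathcal K$ has homology $R$, in degree zero.

Filter this complex by placing $R\otimes_SA$ in level $0$ and $R\otimes_SW_{p-1}\otimes_SA$ in level $p$. The differential of an arrow involves only arrows of smaller degree. We obtain a first-quadrant spectral sequence converging to $R$, with
$$E^1_{\bullet,j}=P(A)\otimes_RH_j(A).$$
The terms $E^2_{0,0}$ and $E^2_{1,0}$ survive, which gives the first assertion.

Under the additional hypothesis, the splitting of (2) gives $E^2_{0,j}=H_j(A)$ and $E^2_{2,j}=Z\otimes_RH_j(A)$, and all other columns vanish. So $d^2:Z\otimes_RH_j(A)\to H_{j+1}(A)$ is an isomorphism for each $j\geq0$. ∎

### 2.2. The criterion

Call an idempotent $e\in R$ *small* if $0<\dim_kRe<\infty$.

**Proposition 2.2.** *If $R$ has a duality complex with $Z\ne0$, then $R$ has a small idempotent.*

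*Proof.* Give $R\otimes_k R$ the outer bimodule structure, and put
$$C=(R\otimes R)^R=\Big\{\sum x_i\otimes y_i:\ \sum rx_i\otimes y_i=\sum x_i\otimes y_ir\ \text{ for all }r\Big\}.$$
The action $(x\otimes y)*r=xr\otimes y$ commutes with the outer structure. Under the isomorphism $P\otimes_{R^e}(R\otimes R)\cong P$, given by $p\otimes(x\otimes y)\mapsto ypx$, it becomes the right action on $P$. So $C\cong Z$ as right modules.

*Step 1: there is a $*$-linear retraction $\pi:R\otimes R\to C$.* Write $P_2^\vee$ for the bimodule dual of $P_2$. Condition 2 gives a natural inclusion
$$\operatorname{Hom}_{R^e}(R,N)=N^R\hookrightarrow P_2\otimes_{R^e}N=\operatorname{Hom}_{R^e}(P_2^\vee,N).$$
By Yoneda's lemma it comes from a bimodule map $P_2^\vee\to R$. Since $P_2^\vee$ is projective, this map lifts along the multiplication $R\otimes R\to R$. The inclusion therefore extends to a natural map $N\to P_2\otimes_{R^e}N$.

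For $N=R\otimes R$, we get a right-linear map $R\otimes R\to P_2$ that carries $C$ isomorphically onto $Z$. Compose it with a retraction $P_2\to Z$ from (2) and with $Z\cong C$.

*Step 2: an idempotent left ideal.* Let $T\subset R$ be the smallest subspace with $C\subset T\otimes R$. It is nonzero. Write $z\in C$ as $\sum x_i\otimes y_i$ with the $y_i$ linearly independent. As $z$ varies, the elements $x_i$ span $T$.

The equation defining $C$ shows that, for each $z$, the span of the $x_i$ is a left ideal. Hence $T$ is a sum of finite-dimensional left ideals. Moreover,
$$z=\pi(z)=\sum_i\pi(1\otimes y_i)*x_i\in T^2\otimes R.$$
By minimality, $T=T^2$.

*Step 3: the idempotent.* Since $T^2\ne0$, there is a finite-dimensional left ideal $M$ with $TM\ne0$. If $T$ annihilated every composition factor of $M$, a power of $T$ would annihilate $M$. This is impossible because $T=T^2$.

So there are a simple module $V$ and a vector $y\in V$ with $Ty\neq0$. Then $Ty=V$, so $xy=y$ for some $x\in T$. In particular, $x$ is not nilpotent. The algebra $xk[x]$ lies in the finite-dimensional space $Rx$, so it contains a nonzero idempotent $e$. Finally, $Re\subset Rx$. ∎

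### 2.3. The Euler form and reduction to finite fields

Let $P$ be a duality complex and let $M,N$ be finite-dimensional modules. Let $\chi(M,N)$ be the Euler characteristic of
$$N^*\otimes_RP\otimes_RM=P\otimes_{R^e}(M\otimes N^*).$$
By the splitting of (2), $P\otimes_RM$ is the beginning of a projective resolution of $M$. So the homology groups in degrees $0$ and $1$ are dual to $\operatorname{Hom}(M,N)$ and $\operatorname{Ext}^1(M,N)$. In degree $2$ we get $(M\otimes N^*)^R=\operatorname{Hom}(N,M)$. Thus, as in [CBS, Theorem 1.6],
$$\chi(M,N)=\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}^1(M,N)+\dim\operatorname{Hom}(N,M). \tag{3}$$
If $M$ is projective in the category of finite-dimensional modules, it follows that
$$\chi(M,N)\ge0,\quad\text{with strict inequality if }\operatorname{Hom}(M,N)\ne0. \tag{4}$$

**Lemma 2.3.** *Let $\mathcal R$ be a finitely presented algebra over a finitely generated commutative ring $O_0$. Suppose $\mathcal R\otimes_{O_0}k$ has a small idempotent for some map from $O_0$ to a field $k$. Then the same holds for some map $O_0\to\overline{\mathbb F}_p$.*

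*Proof.* Let $e$ be small. Choose a basis $u_1=e,u_2,\dots,u_m$ of the left ideal it generates, and let $\rho$ be the representation in this basis. Then $\rho(e)_{11}=1$.

There is a finitely generated $O_0$-subalgebra $O\subset k$ over which $\rho$ and the $u_i$ are defined. Enlarging $O$, we may assume that the finitely many identities $e^2=e$ and $gu_i=\sum_j\rho(g)_{ji}u_j$, for generators $g$, hold in $\mathcal R\otimes O$.

Reduce modulo a maximal ideal of $O$. The residue field is finite. The image of $e$ is nonzero because $\rho(e)_{11}=1$, and its left ideal lies in the span of the $u_i$. Now pass to the algebraic closure. ∎

## 3. Duality for the path matrix

For a graph on $I$, define a symmetric form on $\mathbb Z^I$, with basis $\epsilon_v$, by
$$(\epsilon_v,\epsilon_v)=2-2\,\#\{\text{loops at }v\},\qquad(\epsilon_u,\epsilon_v)=-\#\{\text{edges between }u\text{ and }v\}\quad(u\ne v).$$
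The dimension vector of a module $M$ is $\underline{\dim}\,M=(\dim e_vM)_v$.

**Proposition 3.1.** *For $A=A(\beta,t)$, the complex $P(A)$ is a duality complex, and $\chi(M,N)=(\underline{\dim}\,M,\underline{\dim}\,N)$ for the form of $\Gamma_\beta$.*

*Proof.* Condition 1 holds by Lemma 2.1. To check condition 2, apply $\delta$ to (1) and pass to coefficients in $R$, where $B=LU$. This gives
$$L^{-1}\big(\delta B-\operatorname{diag}(\delta r_j)\big)U^{-1}=L^{-1}\delta L+\delta U\,U^{-1}.$$
The right side has zero diagonal, since $\delta L$ and $\delta U$ are strictly triangular. Put
$$a'_j=\big(L^{-1}\operatorname{diag}(\delta a_1,\dots,\delta a_n)U^{-1}\big)_{jj}.$$
This is $-t_j^{-1}\delta a_j$ plus a bimodule combination of the $\delta a_l$ with $l<j$. So the $a'_j$ can replace the $\delta a_j$ as a basis of $P_2$.

Let $G_s=L^{-1}B_{i_1}(b_1)\cdots B_{i_s}(b_s)$, so that $G_0=L^{-1}$ and $G_w=U$. By the Leibniz rule,
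$$da'_j=(L^{-1}\delta B\,U^{-1})_{jj}=\sum_s(G_{s-1})_{j,i_s}\,\delta b_s\,(G_s^{-1})_{i_s,j}.$$

An element $\sum_j a'_j\otimes X_j$ of $P_2\otimes_{R^e}N$ is a diagonal matrix $X$ with entries $X_j\in e_{c(j)}Ne_{c(j)}$. Its boundary is $\sum_s\delta b_s\otimes\xi_s$, where
$$\xi_s=(G_s^{-1}XG_{s-1})_{i_s,i_s}.$$
Put $Y_s=G_s^{-1}XG_s$, and write $i=i_s$. We have
$$G_s^{-1}XG_{s-1}=B_i(b_s)^{-1}Y_{s-1}=Y_sB_i(b_s)^{-1}.$$
The nontrivial block of $B_i(b)^{-1}$ is $\begin{pmatrix}0&1\\1&-b\end{pmatrix}$. Therefore
$$\xi_s=(Y_{s-1})_{i+1,i}=(Y_s)_{i,i+1}. \tag{5}$$

Suppose that all $\xi_s$ vanish. The matrix $Y_0=LXL^{-1}$ is lower triangular. If $Y_{s-1}$ is lower triangular, then its conjugate $Y_s$ is lower triangular except possibly for the entry $(i,i+1)$. That entry vanishes by (5). So every $Y_s$ is lower triangular.

Starting from $Y_w=U^{-1}XU$ and going backwards, the same argument shows that every $Y_s$ is upper triangular. Thus every $Y_s$ is diagonal. Since $L$ and $U$ have scalar diagonal entries, $Y_0=Y_w=X$.

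Now consider the equation $Y_{s-1}B_i(b_s)=B_i(b_s)Y_s$. It says that $Y_s$ is obtained from $Y_{s-1}$ by exchanging the entries $x,y$ in positions $i,i+1$, and that $xb_s=b_sy$. So the entries are constant along each component $v$ of the closed braid, with some value $x_v\in e_vNe_v$. The sum $\sum_vx_v$ commutes with all $b_s$ and all $e_v$, so it lies in $N^R$.

Conversely, given $x\in N^R$, put $X_j=e_{c(j)}x$. Then every $Y_s$ is diagonal, so every $\xi_s$ vanishes. These constructions are natural and mutually inverse, which proves condition 2.

Finally, there are $n_v$ degree-one loops and $w_v$ degree-zero loops at $v$, and $1-w_v+n_v=2-2g_v$. For $u\ne v$ there are $\operatorname{lk}(u,v)$ arrows in each direction. This gives the formula for $\chi$. ∎

This already proves Theorem A for a knot of genus $g\ge1$. A small idempotent $e$ would give $0<\chi(Re,Re)=(2-2g)(\dim Re)^2\le0$. So $Z=0$, and Lemma 2.1 applies.

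## 4. Multiplicative preprojective algebras

Orient a finite graph $\Gamma$ and add a reverse arrow $x^*$ for each arrow $x$. In the path algebra, invert all $1+xx^*$ and $1+x^*x$. Let $\mu_v$ be the product, in some order, of those factors $1+xx^*$ and $(1+x^*x)^{-1}$ that are based at $v$.

For $\lambda\in(k^\times)^I$, the algebra $\Lambda^\lambda(\Gamma)$ is the quotient by the relations $\mu_v=\lambda_v$. Its dg version instead adjoins a degree-one loop at each $v$, with boundary $\mu_v-\lambda_v$.

We use the following results of Crawley-Boevey and Shaw.

* **(F1)** Up to isomorphism, $\Lambda^\lambda$ is independent of the orientation and the ordering [CBS, Theorem 1.4].
* **(F2)** The complex $P$ of the dg version satisfies $\operatorname{coker}(P_1^\vee\to P_2^\vee)\cong\Lambda^\lambda$ [CBS, Lemmas 3.1 and 3.5]. It is therefore a duality complex, and its Euler form is the form of $\Gamma$.
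* **(F3)** Suppose $v$ has no loop and $\lambda_v\ne1$. Put $\lambda'_u=\lambda_v^{-(\epsilon_u,\epsilon_v)}\lambda_u$. The categories of finite-dimensional modules over $\Lambda^\lambda$ and $\Lambda^{\lambda'}$ are equivalent. The equivalence acts on dimension vectors by $s_v(\alpha)=\alpha-(\alpha,\epsilon_v)\epsilon_v$ [CBS, Theorem 1.7].
* **(F4)** The dimension vector $\alpha$ of a finite-dimensional simple module is a positive root with $\lambda^\alpha=1$ [CBS, Lemma 1.5 and Theorem 1.8].
* **(F5)** If $\Gamma$ is Dynkin, then $\Lambda^\lambda(\Gamma)$ is finite-dimensional [Sh, Theorem 3.1.1].

For $J\subset I$, put $1_J=\sum_{v\in J}\epsilon_v$. Loops and pairs of parallel edges count as cycles.

**Lemma 4.1.**

1. *A positive real root $\alpha$ of a loop-free full subgraph, with $\lambda^\alpha=1$, is the dimension vector of a $\Lambda^\lambda$-module.*
2. *Let $k=\overline{\mathbb F}_p$. If the full subgraph on $J$ is connected and contains a cycle, then some positive multiple of $1_J$ is the dimension vector of a $\Lambda^\lambda$-module.*

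*Proof.* Modules for a full subgraph extend by zero, so in both parts we may work on that subgraph.

(1) This is the usual reflection argument, by induction on height. If $\alpha=\epsilon_v$, take the one-dimensional module at $v$. Otherwise choose $v$ with $(\alpha,\epsilon_v)>0$. Then $s_v\alpha$ is a smaller positive real root.

If $\lambda_v\ne1$, then $(\lambda')^{s_v\alpha}=1$, and we apply induction and (F3). If $\lambda_v=1$, induction gives a $\Lambda^\lambda$-module of dimension $s_v\alpha$. Add copies of the one-dimensional module at $v$.

(2) Let $\zeta=\prod_{v\in J}\lambda_v^{-1}$, a root of unity. The shift and clock matrices give invertible $X,Y$ with $X^{-1}YX=\zeta Y$.

Orient a cycle coherently and choose an arrow $x_0$ on it. Let $x_0$ act by $X$, and let all other unstarred arrows act by the identity. Given scalars $\kappa_x\in k^\times$, define $x^*$ by requiring $1+xx^*=\kappa_xY$ on the cycle and $1+xx^*=\kappa_x$ off it.

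Then $1+x^*x=1+xx^*$, except for an extra factor $\zeta$ when $x=x_0$. The powers of $Y$ cancel in each $\mu_v$, so the relations become scalar equations in the $\kappa_x$. We can solve all but one of them along a spanning tree. The last then holds because $\prod_{v\in J}\mu_v=\zeta^{-1}$. ∎

**Proposition 4.2.** *If $\Gamma$ is connected and not Dynkin, then $\Lambda^\lambda(\Gamma)$ has no small idempotent.*

*Proof.* Suppose it has one. By Lemma 2.3 we may take $k=\overline{\mathbb F}_p$. The $\lambda_v$ then generate a finite group $G\subset k^\times$. Consider all pairs $(\nu,M)$, where $\nu\in G^I$ and $M$ is an indecomposable projective object in the category of finite-dimensional $\Lambda^\nu$-modules. At least one such pair exists.

*There are finitely many pairs, up to isomorphism.* Fix $\nu$. Each $M$ has a unique simple quotient, which determines it. On isomorphism classes of finite-dimensional simple modules $V$, consider the function
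$$f_M(V)=(\underline{\dim}\,M,\underline{\dim}\,V)=\dim\operatorname{Hom}(M,V)+\dim\operatorname{Hom}(V,M).$$
Its support is finite and contains the simple quotient of $M$. The functions $f_M$ span a rational vector space of dimension at most $|I|$. So finitely many of them span it, and the union of all their supports is finite. This proves the claim.

Choose a pair with $\dim_k M$ maximal, and put $d=\underline{\dim}\,M$. By (4), $(d,d)>0$.

*Some vertex $v$ has $(d,\epsilon_v)<0$.* Otherwise, connectedness forces every $d_v$ to be positive, and some $(d,\epsilon_v)$ is positive. The standard identity
$$(y,y)=\sum_v\frac{(d,\epsilon_v)}{d_v}\,y_v^2+\sum_{\text{edges }uv}d_ud_v\Big(\frac{y_u}{d_u}-\frac{y_v}{d_v}\Big)^2$$
then shows that the form is positive definite. This would make $\Gamma$ Dynkin.

For such a vertex $v$, (4) shows that no nonzero finite-dimensional module is supported only at $v$. By Lemma 4.1, $v$ has no loop and $\nu_v\ne1$. Now (F3) gives a pair $(\nu',M')$ with $\nu'\in G^I$ and
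$$\dim_k M'=\dim_k M-(d,\epsilon_v)>\dim_k M.$$
This contradicts maximality. ∎

**Proof of Theorem D.** By (F2) and Propositions 2.2 and 4.2, $Z=0$. Lemma 2.1 gives the quasi-isomorphism. Also, $P$ is a bimodule resolution of $\Lambda^\lambda$. Kaplan and Schedler [KS, §3] show that this complex is self-dual, so its exactness implies the $2$-Calabi–Yau property. ∎

## 5. From braids to graphs

**Proposition 5.1.** *There is a homomorphism $R=H_0(A(\beta,t))\to\Lambda^\lambda(\Gamma_\beta)$ preserving the $e_v$. It is an isomorphism if $\Gamma_\beta$ is a forest.*

The proof is a noncommutative form of the opening of crossings used in [CGGS, GSW]. For trees, compare [EL].

*Proof.* For an $S$-algebra $E$, let $\mathcal X_\beta(E)$ be the set of values of the $b_s$ in $E$ for which $B=LU$, with $L$ lower unitriangular and $U$ upper triangular with invertible diagonal entries $p_1,\dots,p_n$. These pivots are uniquely determined. The $S$-algebra maps $R\to E$ are the points with $p_i=-t_i$ for all $i$.

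Let $\mathcal Y(E)$ be the set of the following data:

- a pair $x,x^*$ for each edge of $\Gamma$, with $1+xx^*$ (and hence $1+x^*x$) invertible;
- $n_v-1$ units $z$ of $e_vEe_v$, for each $v\in I$.

**Claim.** *There is a natural map $\mathcal Y(E)\to\mathcal X_\beta(E)$, bijective if $\Gamma$ is a forest, with the following properties. The pivots are fixed words in the letters*
$$1+xx^*,\qquad(1+x^*x)^{-1},\qquad z,\qquad-z^{-1}.$$
*Each letter occurs exactly once in total. Joining, for each $z$, the indices of the pivots containing $z$ and $-z^{-1}$ gives a tree on each set $c^{-1}(v)$.*

We first record two operations.

*Braid moves.* Distant matrices $B_i$ commute, and
$$B_i(x)B_{i+1}(y)B_i(z)=B_{i+1}(z)B_i(y+xz)B_{i+1}(x).$$
So braid moves give invertible changes of variables that preserve $B$. They also preserve $\Gamma$.

*Sliding.* If $U_0$ is upper triangular with invertible diagonal, then
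$$U_0B_i(b)=B_i(b')U_1,\qquad b'=\big((U_0)_{ii}\,b+(U_0)_{i,i+1}\big)(U_0)_{i+1,i+1}^{-1}.$$
Here $U_1$ is upper triangular, with the diagonal entries $i,i+1$ of $U_0$ exchanged. Similarly, if $L_0$ is lower unitriangular, then
$$B_i(b)L_0=L_1B_i\big(b+(L_0)_{i+1,i}\big)$$
with $L_1$ lower unitriangular. Both substitutions are bijective in $b$.

Thus a factor $L_0U_0$ between two path matrices can be slid out to the two ends. After this change of variables, the whole product has an $LU$-factorization exactly when the product of the two path matrices does. The pivots of the latter are multiplied on the right by the permuted diagonal entries of $U_0$.

We prove the claim by induction on $w$. It is trivial for the empty word. By Tits's word property [BB, Theorem 3.3.1], either braid moves produce a subword $\sigma_i^2$, or $\beta$ is a reduced word for its permutation. In the latter case, braid moves produce every other reduced word for that permutation. We can then choose one in which the highest generator occurs exactly once.

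*Case 1: $\beta=\beta'\sigma_i^2\beta''$.* Call the two middle variables $x,x^*$. Their matrices multiply to the block
$$\begin{pmatrix}1+xx^*&x\\x^*&1\end{pmatrix}.$$
If $1+xx^*$ is invertible, this block has an $LU$-factorization with pivots $1+xx^*$ and $(1+x^*x)^{-1}$. Sliding identifies the subset of $\mathcal X_\beta(E)$ where $1+xx^*$ is invertible with the product of $\mathcal X_{\beta'\beta''}(E)$ and the set of such pairs $x,x^*$. The graph of $\beta'\beta''$ is $\Gamma$ with one edge, possibly a loop, removed. Induction gives the required map.

Now suppose that $\Gamma$ is a forest. The two ends of the removed edge then lie in different components of the remaining graph. So $\sigma_i$ does not occur in $\beta'\beta''$, since otherwise positions $i$ and $i+1$ would lie in one connected piece of its closed diagram.

The leading $i\times i$ block of $B$ is therefore $\operatorname{diag}(1,\dots,1,1+xx^*)$ multiplied on both sides by invertible matrices. This block is invertible at every point of $\mathcal X_\beta(E)$. Hence so is $1+xx^*$, and the map is bijective.

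*Case 2: $\beta=\beta'\sigma_i\beta''$, where $\beta'\beta''$ uses only generators of index less than $i$.* Both strands at the middle crossing belong to $c(i+1)$. Call its variable $z$. As in Case 1, the leading $i\times i$ block forces $z$ to be invertible. The block $\begin{pmatrix}z&1\\1&0\end{pmatrix}$ has pivots $z$ and $-z^{-1}$.

Slide its factors out. Then $p_{i+1}=-z^{-1}$, and $z$ multiplies a pivot $p_j$ with $j\le i$ and $c(j)=c(i+1)$. Delete the now trivial strand $i+1$ from $\beta'\beta''$. The resulting braid has the same graph $\Gamma$. Induction applies, and the tree gains the leaf $i+1$. This proves the claim.

Now impose $p_i=-t_i$ and eliminate the variables $z$ one at a time. Each occurs in two distinct equations, of the form
$$fzg=\kappa,\qquad f'(-z^{-1})g'=\kappa',$$
with $\kappa,\kappa'\in k^\times$. The first determines $z$. The second then becomes $f'gfg'=-\kappa\kappa'$. This contracts one edge of the tree.

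At the end, one equation remains for each $v$. It says that a product of all the letters $1+xx^*$ and $(1+x^*x)^{-1}$ based at $v$ equals
$$(-1)^{n_v-1}\prod_{c(i)=v}(-t_i)=\lambda_v.$$
By (F1), these equations define $\Lambda^\lambda(\Gamma)$. We have obtained a natural map $\operatorname{Hom}_S(\Lambda^\lambda,E)\to\operatorname{Hom}_S(R,E)$, which is bijective for forests. Yoneda's lemma completes the proof. ∎

**Lemma 5.2.** *If an $R$-module $V$ has dimension vector $\alpha$, then $\lambda^\alpha=1$.*

*Proof.* Let $B=LU$ act on $\bigoplus_ie_{c(i)}V$. Each $B_i(b)$ is a block swap composed with a unipotent map. So $\det B$ is the determinant of the underlying block permutation, which is $\prod_v(-1)^{(n_v-1)\alpha_v}$. On the other hand, $\det(LU)=\prod_i(-t_i)^{\alpha_{c(i)}}$. Equating the two gives the result. ∎

## 6. Proofs of Theorem A and Corollary B

**Proof of Theorem A(1).** By Lemma 2.1 and Propositions 2.2 and 3.1, it suffices to show that $R$ has no small idempotent. If $\Gamma$ is a tree, this follows from Propositions 5.1 and 4.2.

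So suppose that $\Gamma$ contains a cycle and that $e$ is small. By Lemma 2.3 we may take $k=\overline{\mathbb F}_p$. Put $d=\underline{\dim}\,Re$. By (4) and Proposition 5.1,
$$(d,d)>0,\qquad (d,\underline{\dim}\,N)\ge0\ \text{ for every finite-dimensional }\Lambda^\lambda\text{-module }N. \tag{6}$$

Let $J_0$ be the vertex set of a shortest cycle. We first show that $d$ is supported on $J_0$. If not, choose $v\notin J_0$ with $d_v>0$, as close to $J_0$ as possible. Let $J$ consist of $J_0$ and the interior vertices of a shortest path from $J_0$ to $v$.

Then $d$ vanishes on $J\setminus J_0$. At every other vertex $u$ we have $(\epsilon_u,1_J)\le0$, and the inequality is strict for $u=v$. Hence $(d,1_J)<0$. This contradicts (6) and Lemma 4.1(2).

There are three possibilities for the full subgraph on $J_0$.

* *One vertex with loops.* Then $(d,d)\le0$, contradicting (6).
* *Two vertices joined by at least three edges.* Then $(d,1_{J_0})<0$, contradicting (6) and Lemma 4.1(2).
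* *The extended Dynkin graph $\widetilde A_m$, with $m\ge1$.* Here the form on $\mathbb Z^{J_0}$ is even and positive semidefinite, with radical $\mathbb Z1_{J_0}$. Its vectors of square $2$ are the real roots.

In the last case, let $\alpha$ be the dimension vector of a simple quotient of $Re$. By (4), $(d,\alpha)>0$, so $\alpha$ is not in the radical. By (3) and Schur's lemma, $(\alpha,\alpha)\le2$. So $(\alpha,\alpha)=2$. Lemma 5.2 gives $\lambda^\alpha=1$.

Let $h$ be a large multiple of the order of $\prod_{v\in J_0}\lambda_v$. Then $\gamma=h1_{J_0}-\alpha$ is a positive real root with $\lambda^\gamma=1$. By Lemma 4.1(1), it is the dimension vector of a $\Lambda^\lambda$-module. But $(d,\gamma)=-(d,\alpha)<0$, contradicting (6). ∎

**Proof of Theorem A(2).** By Proposition 5.1 and (F5), $R\cong\Lambda^\lambda(\Gamma)$ is finite-dimensional. By (F4) and Lemma 4.1(1), it is nonzero exactly when $\lambda^\alpha=1$ for some positive root $\alpha$.

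Since $\chi$ is symmetric, (3) gives
$$\dim\operatorname{Ext}^1(N,R)=\dim\operatorname{Ext}^1(R,N)=0$$
for every finite-dimensional $N$. So $R$ is self-injective, and $R^*$ is an invertible bimodule. Its inverse is
$$\operatorname{Hom}_R(R^*,R)=(R\otimes R)^R\cong Z.$$
Lemma 2.1 gives the formula for $H_j(A)$. Tensor powers of an invertible bimodule over a nonzero algebra are nonzero. ∎

**Proof of Corollary B.** We first compare $A^\circ$ with $A$ over a field. Forgetting idempotents gives chain maps $e_uAe_v\to A^\circ$ that send each $e_v$ to $1$. If some $e_v$ vanishes in $R$, then $1$ is a boundary in $A^\circ$, so $H_*(A^\circ)=0$.

Otherwise $S\to R$ is injective. Choose an $S$-bimodule retraction $R\to S$, and let $\varepsilon:A\to S$ be the induced chain map. Its kernel $A'$ is a subcomplex with basis $p-\varepsilon(p)$, where $p$ runs over the nontrivial paths. Multiplication gives a chain map
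$$k\ \oplus\ \bigoplus_{m\ge1}\ \bigoplus_{\substack{u_1,v_1,\dots,u_m,v_m\\ v_l\ne u_{l+1}}} e_{u_1}A'e_{v_1}\otimes\cdots\otimes e_{u_m}A'e_{v_m}\longrightarrow A^\circ.$$
Every word factors uniquely into maximal paths. So this map is unitriangular with respect to word length, and it is an isomorphism.

By the Künneth formula, $H_{>0}(A)=0$ implies $H_{>0}(A^\circ)=0$. The summand $m=1$ shows that $H_j(A)$ embeds in $H_j(A^\circ)$ for $j>0$.

Over $\mathbb Z_2$ we have $\lambda_v=1$ for all $v$. So $\Lambda^\lambda$ has a one-dimensional module at every vertex, with all arrows acting by zero. By Proposition 5.1, no $e_v$ vanishes in $R$. The assertions about $H_*(L_\beta)$ now follow from Theorem A.

For the last assertion, let $D$ be $A$ or $A^\circ$ over $O=\mathbb Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. It is a complex of free $O$-modules, and we have shown that $H_{>0}(D\otimes_Ok)=0$ for every map from $O$ to a field. We claim that $H_{>0}(D\otimes_ON)=0$ for every $O$-module $N$. This gives both vanishing and flatness after any base change.

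By direct limits and prime filtrations, it suffices to treat $N=O/\mathfrak p$ with $\mathfrak p$ prime. Suppose $\mathfrak p$ is maximal among the primes for which the claim fails. For $x\notin\mathfrak p$, the claim holds for $O/(\mathfrak p,x)$. The long exact sequence then shows that $x$ acts bijectively on $H_j(D\otimes O/\mathfrak p)$ for $j>0$. So this group equals $H_j(D\otimes\operatorname{Frac}(O/\mathfrak p))=0$, a contradiction. ∎

## 7. Proof of Theorem C

Let $A$ be the Chekanov–Eliashberg algebra of $K$ over $\mathbb Z_2$. It is of the form considered in §2.1, with $S=\mathbb Z_2$. Put $P=P(A)$.

Legout [Leg, Theorem 1.1] proved that the Chekanov–Eliashberg algebra of a horizontally displaceable Legendrian $m$-sphere with Maslov number zero is $(m+1)$-Calabi–Yau. Every knot in $\mathbb R^3$ is horizontally displaceable. So the resolution $\mathcal K$ is homotopy equivalent to its bimodule dual shifted by $2$. Hence
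$$H_j(P\otimes_{R^e}N)\cong H^{2-j}\operatorname{Hom}_{R^e}(P,N),$$
naturally in the $R$-bimodule $N$. The right side is $N^R$ for $j=2$, and it is zero for $j>2$.

It follows that $P_{\ge2}$ resolves $P_2'=\operatorname{coker}(P_3\to P_2)$ and that all higher Tor groups of $P'_2$ vanish. Being flat and finitely presented, $P_2'$ is projective. So $P$ is homotopy equivalent to the duality complex $P_2'\to P_1\to P_0$.

Suppose that $A$ has higher homology. By Lemma 2.1 and Proposition 2.2, $R$ has a projective module $M$ of finite dimension $d>0$. The standard identity $tb(K)=\sum_a(-1)^{|a|}$, with the sum taken over Reeb chords, and formula (3) give
$$(1-tb(K))\,d^2=\chi(M,M)=2\dim\operatorname{End}_R(M).$$
The right side is positive and at most $2d^2$. Thus $tb(K)\in\{0,-1\}$. Since the rotation number is zero, $tb(K)$ is odd. So $tb(K)=-1$, contrary to the hypothesis. ∎

The standard unknot shows that the hypothesis on $tb$ cannot be dropped.

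## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[CBS] W. Crawley-Boevey and P. Shaw, *Multiplicative preprojective algebras, middle convolution and the Deligne–Simpson problem*, Adv. Math. 201 (2006), 180–208.

[CGGS] R. Casals, E. Gorsky, M. Gorsky and J. Simental, *Algebraic weaves and braid varieties*, arXiv:2012.06931.

[CS] R. Casals and A. Simons, *Vanishing of higher Legendrian homology for rainbow closures*, arXiv:2608.24844.

[EL] T. Etgü and Y. Lekili, *Fukaya categories of plumbings and multiplicative preprojective algebras*, Quantum Topol. 10 (2019).

[GSW] H. Gao, L. Shen and D. Weng, *Augmentations, fillings, and clusters*, Geom. Funct. Anal. 34 (2024).

[K] T. Kálmán, *Braid-positive Legendrian links*, arXiv:math/0608457.

[KS] D. Kaplan and T. Schedler, *Multiplicative preprojective algebras are 2-Calabi–Yau*, Algebra Number Theory 17 (2023), no. 4.

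[Leg] N. Legout, *Calabi–Yau structure on the Chekanov–Eliashberg algebra of a Legendrian sphere*, arXiv:2304.03014.

[Lek] Y. Lekili, *Kodaira fibres and wrapped Floer cohomology*, arXiv:2609.23884.

[Sh] P. Shaw, *Generalisations of Preprojective Algebras*, Ph.D. thesis, University of Leeds, 2005.
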